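\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{Fourier--Mukai partners of rational elliptic surfaces by mutations
\footnote{2020 Mathematics Subject Classification. Primary: 14F08, 14J27}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cla}[thm]{Claim}
\newtheorem*{mthm}{Main Theorem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
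\newcommand{\C}{\mathbb C}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\maketitle
\begin{abstract}\noindent
Uehara found arbitrarily many non-isomorphic rational elliptic surfaces with equivalent derived categories.
We give an elementary proof of his theorem, which needs neither moduli spaces of sheaves nor
Ogg--Shafarevich theory. The surfaces are explicit blow-ups of the plane, and the equivalences come from
two mutations of an exceptional collection, applied repeatedly.
\end{abstract}

\section{Introduction}
Write $D(X)$ for the bounded derived category of coherent sheaves on a smooth complex projective variety $X$.
Two such varieties $X$ and $Y$ are \emph{D-equivalent}, or \emph{Fourier--Mukai (FM) partners},
when there is an exact equivalence $D(X)\simeq D(Y)$. They are \emph{K-equivalent} when $K_X$ and $K_Y$
have linearly equivalent pull-backs to a common resolution $Z$.
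Kawamata \cite{Ka02} conjectured that the two notions agree for birational varieties.
Uehara disproved this by the following result, for which the present note offers a simpler proof.

\begin{mthm}[Uehara, \cite{Ue04}]\leavevmode
\begin{enumerate}
\item
For every integer $p\ge 1$ there exists a rational elliptic surface $S(p)$ with a fiber of type ${}_pI_0$
and with three non-multiple singular fibers of pairwise different Kodaira types.
\item
If $N\ge 1$ is an integer and $p>6(N-1)+1$ is a prime, then $S(p)$ has $N$ pairwise non-isomorphic
FM partners $T_1,\ldots,T_N$, all of them rational elliptic surfaces.
In particular, some FM partner $T$ of $S(11)$ is not isomorphic to $S(11)$.
This $T$ is birational and D-equivalent to $S(11)$ without being K-equivalent to it.
\end{enumerate}
\end{mthm}
\noindent
The assertions on $S(11)$ come from the case $N=2$, because K-equivalent surfaces $X$ and $Y$ are isomorphic.
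Indeed, the effective exceptional divisors $K_{Z/X}$ and $K_{Z/Y}$ are linearly equivalent, hence equal,
and so $Z\to X$ and $Z\to Y$ contract the same curves.

Let us compare our argument with the earlier ones.
In \cite{Ue04} and its generalization \cite{Ue12}, the partners are moduli spaces of stable sheaves, and the
equivalences are supplied by the theorems of Bridgeland and Maciocia (\cite{Br98}, \cite{BM01}).
The surfaces are constructed and distinguished by means of Persson's list and the Weil--Ch\^atelet group.
Rains later obtained equivalences by gluing dg categories, as a part of his theory of noncommutative surfaces.
\begin{thm}[Section 12, \cite{Ra16} and Section 5, \cite{Ra19}]\label{Rains}
The blow-ups of a del Pezzo surface of degree $1$ at a point of a smooth anticanonical curve $E$ deform to
a family of noncommutative surfaces parametrized by $\Pic^0(E)^2$. Members whose parameters lie in one
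$\mathrm{SL}_2(\Z)$-orbit have equivalent derived categories.
\end{thm}
\noindent
This is the work closest to ours. Claim \ref{claim} below is a commutative case of Rains' equivalences,
and the idea of introducing a second parameter and acting by elementary matrices is his.
We do not use Theorem \ref{Rains}. Our point is that the idea can be carried out inside the derived category
of one ordinary surface, where it comes down to computing two determinants on $E$.
Noncommutative surfaces and dg gluing then become unnecessary.
The partners differ only in the position of the ninth blown-up point, and the normal bundle of $E$ tells them apart.

The other ingredients are well known. The construction of the elliptic pencil is Halphen's (see Section 2, \cite{CD12}).
For the comparison of mutations on a surface with those on an anticanonical curve, see \cite{BP94} and \cite{OU25}.
The rotation in Step 2 is a familiar move on monodromy factorizations of Lefschetz fibrations.
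The count by the automorphisms of an elliptic curve follows \cite{Ue04}, except that we apply it to the
multiple fiber rather than to the generic one.

\paragraph{Notation and conventions.}
We work over $\C$, and elliptic surfaces are relatively minimal.
Functors are $\C$-linear and exact; in particular pull-backs and restrictions are derived.
We put $\Hom^*(A,B)=\bigoplus_k\Hom(A,B[k])[-k]$.
Throughout, $E\subset\PP^2$ is a smooth cubic, with a flex $o$ as the origin of its group law.
The divisor given by a point $u\in E$ is written $(u)$, and
$$
P_u=\OO_E\bigl((u)-(o)\bigr),\qquad H=\OO_{\PP^2}(1)|_E=\OO_E\bigl(3(o)\bigr).
$$

\section{The proof of Main Theorem}
We begin by recalling the standard facts that we use. Let $X$ be a smooth projective surface.
A sequence $(A_1,\ldots,A_n)$ in $D(X)$ is an \emph{exceptional collection} if $\Hom^*(A_i,A_i)=\C$ for all $i$ and
$\Hom^*(A_j,A_i)=0$ for $i<j$. It is \emph{full} if it generates $D(X)$, and \emph{strong} if all
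$\Hom^*(A_i,A_j)$ lie in degree $0$.
On $\PP^2$ we have the full exceptional collection $(\OO(-2),\OO(-1),\OO)$ (\cite{Be78}).
On the blow-up of a point, with exceptional curve $\ell$, the sheaf $\OO_\ell(-1)$ followed by the pull-back of
a full exceptional collection is again one (\cite{Or93}).
A collection also stays full and exceptional under a \emph{mutation}, which replaces two adjacent terms $(A,B)$
by $(L_AB,A)$, where
$$
L_AB=\Cone\bigl(\Hom^*(A,B)\otimes A\to B\bigr)
$$
(Section 2, \cite{Bo90}).

If $F$ is a line bundle or the structure sheaf of a point on $E$, the same formula
$\tw_F G=\Cone(\Hom^*(F,G)\otimes F\to G)$ defines an autoequivalence $\tw_F$ of $D(E)$, the \emph{twist} by $F$
(Proposition 2.10, \cite{ST01}). Since $\Hom^*(F,F)=\C\oplus\C[-1]$, we have $\tw_FF\cong F$.
In the Grothendieck group, Riemann--Roch gives
\begin{equation}\label{class}
[\tw_FG]=[G]-(\rk F\deg G-\deg F\rk G)\,[F].
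\end{equation}

Suppose that $X$ contains $E$ as an anticanonical divisor. Then, for any exceptional collection, restriction gives isomorphisms
\begin{equation}\label{res}
\Hom^*(A_i,A_j)\xrightarrow{\ \sim\ }\Hom^*(A_i|_E,A_j|_E)\qquad (i<j).
\end{equation}
To see this, tensor $0\to\omega_X\to\OO_X\to\OO_E\to 0$ with $A_j$, apply $\Hom^*(A_i,-)$, and note that
$\Hom^*(A_i,A_j\otimes\omega_X)$ is Serre dual to $\Hom^*(A_j,A_i)=0$.

\begin{proof}[Proof of Main Theorem]
Choose $x_1,\ldots,x_5\in E$ linearly independent over $\Z$, and put
$$
x_6=-x_1-x_2,\quad x_7=-x_3-x_4,\quad x_8=-x_1-x_3,\quad s=x_1+x_3-x_5,
$$
so that $x_1+\cdots+x_8+s=o$. For a torsion point $t\in E$, let $S_t$ be the blow-up of $\PP^2$ at the
nine distinct points $x_1,\ldots,x_8,s+t$. Let $\ell_1,\ldots,\ell_9$ be the exceptional curves and $h$ the
pull-back of a line. We identify $E$ with its strict transform. Then
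\begin{equation}\label{normal}
E\sim -K_{S_t},\qquad \OO_E(E)\cong P_{-t}.
\end{equation}
Fix a point $\tau$ of order $p$ and define $S(p)=S_\tau$.

(i) We show that $S_t$ has the required fibers for every $t$ of order $p$.
By (\ref{normal}), the line bundle $\OO_E(kE)$ has no cohomology for $0<k<p$ and is trivial for $k=p$. Hence the sequences
$$
0\to\OO((k-1)E)\to\OO(kE)\to\OO_E(kE)\to 0
$$
show that $h^0(kE)=1$ and $h^1(kE)=0$ for $0\le k<p$, and that $|pE|$ is a pencil without base points.
Its members are connected, since it is a complete pencil on a rational surface.
As $K_{S_t}$ has degree $0$ on their components, we obtain a relatively minimal elliptic fibration
with the fiber $pE$ of type ${}_pI_0$. No other fiber is multiple. Indeed, if $mD\sim pE$ with $D$ effective and $m>1$, then
$k=p/m=D\cdot\ell_1$ is an integer, and $D\sim kE$ because $\Pic S_t$ is torsion free; so $D=kE$.

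Let $C_1,C_2,C_3$ be the strict transforms of the lines through $\{x_1,x_2,x_6\}$, $\{x_3,x_4,x_7\}$, $\{x_1,x_3,x_8\}$.
They are $(-2)$-curves disjoint from $E$, with $C_1\cdot C_2=1$ and $C_1\cdot C_3=C_2\cdot C_3=0$.
Let $f$ be the fiber containing $C_1\cup C_2$, and $f'$ the fiber containing $C_3$.
Any component $D$ of a reducible fiber is a $(-2)$-curve disjoint from $E$.
Eliminating $\ell_9$ and then $\ell_6,\ell_7,\ell_8$, write
$$
D\sim kE+aC_1+bC_2+cC_3+nh-\sum_{i=1}^5m_i\ell_i
$$
with integer coefficients. Restriction to $E$ shows that $\sum m_ix_i$ is torsion and $3n=\sum m_i$.
Therefore $n$ and all $m_i$ vanish, and $D^2=-2$ reads $a^2-ab+b^2+c^2=1$. There are two cases.
Either $D\in\langle E,C_1,C_2\rangle$, and then $D\cdot C_1$ or $D\cdot C_2$ is non-zero, so $D\subset f$.
Or $D\in\langle E,C_3\rangle$, and then $D\cdot C_3\ne 0$, so $D\subset f'$.

These two lattices are orthogonal and fibers are connected. So all components of $f$ lie in the first lattice,
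and all components of $f'$ in the second. The components of a fiber are linearly independent, and their span
is not negative definite. Hence $f$ has exactly three components (type $I_3$ or $IV$) and $f'$ has exactly two
(type $I_2$ or $III$). Finally, the Euler numbers of all fibers add up to $e(S_t)=12$, whereas $e(f)+e(f')\le 7$ and $e(E)=0$.
So there is a further non-multiple singular fiber, and it is irreducible (type $I_1$ or $II$).

(ii) Let $I$ be the set of the $p-1$ non-zero multiples of $\tau$. They all have order $p$, so $S_t$ is a
rational elliptic surface for $t\in I$, and $E$ is its only anticanonical curve.
By (\ref{normal}), an isomorphism $S_t\cong S_{t'}$ therefore restricts to an automorphism of the curve $E$ carrying
$P_{-t}$ to $P_{-t'}$. Translations act trivially on $\Pic^0(E)$, and $\Aut(E,o)$ has at most $6$ elements.
Thus the $S_t$ with $t\in I$ fall into at least $(p-1)/6>N-1$ isomorphism classes.
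It only remains to prove the following.

\begin{cla}\label{claim}
$D(S_t)\simeq D(S_\tau)$ for every $t\in I$.
\end{cla}
\noindent
Let $X$ be one of our surfaces. We say that a sequence $(F_1,\ldots,F_{12})$ in $D(E)$ \emph{lifts to $X$}
if there are a full exceptional collection $(A_1,\ldots,A_{12})$ in $D(X)$ and an autoequivalence $\Phi$ of $D(E)$
such that the functor $\rho=\Phi(-|_E)$ satisfies $\rho A_i\cong F_i$ for all $i$.
This property is unaffected by shifting individual terms. For torsion points $t,u\in E$ put
$$
\FF(t,u)=(\OO_{s+t},\ \GG,\ P_u),\qquad\text{where}\quad
\GG=(\OO_{x_1},\ldots,\OO_{x_8},H^{-2},H^{-1}).
$$

\paragraph{Step 1.}
\emph{The sequence $\FF(t,o)$ lifts to $S_t$. If it also lifts to $X$, then $D(X)\simeq D(S_t)$.}

It is the restriction of the full exceptional collection
$$
\bigl(\OO_{\ell_9}(-1),\OO_{\ell_1}(-1),\ldots,\OO_{\ell_8}(-1),\OO(-2h),\OO(-h),\OO\bigr)
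$$
on $S_t$, which proves the first assertion. Shift its nine point sheaves by $[-1]$ and call the result $(F_1,\ldots,F_{12})$.
The points are distinct and the line bundles have increasing degrees, so $\Hom^*(F_i,F_j)$ lies in degree $0$ for $i<j$.
By (\ref{res}), any lift $(A_i)$ of $(F_i)$ is then strong, and $\rho$ maps $\End(\bigoplus A_i)$ isomorphically onto
the subalgebra
$$
R=\bigoplus_i\C\cdot\mathrm{id}_{F_i}\ \oplus\ \bigoplus_{i<j}\Hom(F_i,F_j)
$$
of $\End(\bigoplus F_i)$. By Bondal's tilting theorem (Theorem \ref{Bondal} below), both $D(X)$ and $D(S_t)$ are
equivalent to $D^b(\text{mod-}R)$.

\paragraph{Step 2.}
\emph{If a sequence $(F_1,\ldots,F_{12})$ of line bundles and point sheaves lifts to $X$, then so do}
\begin{gather}
(\tw_{F_1}\cdots\tw_{F_{11}}F_{12},\ F_1,\ldots,F_{11}),\tag{a}\\
(F_2,\ldots,F_{12},\ F_1).\tag{b}
\end{gather}

By (\ref{res}), we have $\rho(L_AB)\cong\tw_{\rho A}(\rho B)$ for each exceptional pair $(A,B)$ such that $\rho A$ is one of the $F_i$.
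Mutating $A_{12}$ through $A_{11},\ldots,A_1$ in turn thus gives a lift of (a).
Mutating each of $A_2,\ldots,A_{12}$ through $A_1$ gives a lift of $(\tw_{F_1}F_2,\ldots,\tw_{F_1}F_{12},F_1)$.
Because $\tw_{F_1}F_1\cong F_1$, this becomes a lift of (b) when $\Phi$ is replaced by $\tw_{F_1}^{-1}\circ\,\Phi$.

\paragraph{Step 3.}
\emph{If $\FF(t,u)$ lifts to $X$, then so do $\FF(t,u+t)$ and $\FF(t-u,u)$.}

Put $x=s+t$, and apply (a) and (b) in the two possible orders. We assert that, up to shifts, the results are
\begin{align*}
(\OO_x,\GG,P_u)&\overset{\rm(a)}{\longmapsto}(P_{u+t},\OO_x,\GG)\overset{\rm(b)}{\longmapsto}(\OO_x,\GG,P_{u+t}),\\
(\OO_x,\GG,P_u)&\overset{\rm(b)}{\longmapsto}(\GG,P_u,\OO_x)\overset{\rm(a)}{\longmapsto}(\OO_{x-u},\GG,P_u).
\end{align*}
In each line we must identify the object $M$ created by (a). It is the image of $P_u$ or $\OO_x$ under an autoequivalence,
so it is indecomposable. Since $E$ is a smooth curve, $M$ is then a shift of a vector bundle or of a torsion sheaf.
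We compute its class by (\ref{class}).

In the first line, the twists by $H^{-1}$ and $H^{-2}$ give
$$
[P_u]\mapsto[P_u]-3[H^{-1}]\mapsto[P_u]-3[H^{-1}]+3[H^{-2}].
$$
This class has rank $1$, so each of the nine twists by a point sheaf adds the class of that sheaf.
Therefore $M$ has rank $1$ and determinant
$$
P_u\otimes H^{-3}\otimes\OO_E\bigl((x_1)+\cdots+(x_8)+(x)\bigr)\cong P_{u+t},
$$
and it is a shift of $P_{u+t}$.

In the second line, the twists by $P_u$, $H^{-1}$ and $H^{-2}$ give
\begin{align*}
[\OO_x]\mapsto[\OO_x]-[P_u]&\mapsto[\OO_x]-[P_u]+2[H^{-1}]\\
&\mapsto[\OO_x]-[P_u]+2[H^{-1}]-[H^{-2}].
\end{align*}
This class has rank $0$, so the twists by point sheaves fix it. Therefore $M$ has rank $0$ and determinant
$\OO_E((x))\otimes P_u^{-1}\cong\OO_E((x-u))$, and it is a shift of $\OO_{x-u}$.

\paragraph{Step 4.}
For $t\in I$, each of the torsion points $t$ and $\tau$ is a multiple of the other.
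Starting from $\FF(\tau,o)$, which lifts to $S_\tau$, we can therefore pass along
$$
\FF(\tau,o)\longrightarrow\FF(\tau,\tau)\longrightarrow\FF(t,\tau)\longrightarrow\FF(t,o)
$$
by repeated use of Step 3. So $\FF(t,o)$ lifts to $S_\tau$, and Step 1 yields $D(S_\tau)\simeq D(S_t)$.
This proves Claim \ref{claim}, and with it Main Theorem.
\end{proof}

\begin{thm}[Theorem 6.2, \cite{Bo90}]\label{Bondal}
If $(A_1,\ldots,A_n)$ is a full strong exceptional collection in $D(X)$, then $D(X)$ is equivalent to the bounded derived
category of finite-dimensional right modules over $\End(\bigoplus A_i)$.
\end{thm}

\begin{rem}
The special position of the $x_i$ serves only to produce the three fibers in (i), and (ii) holds for \emph{every}
rational elliptic surface with a fiber of type ${}_pI_0$. Such a surface is obtained by nine successive blow-ups of
points on a smooth cubic $E$, with $\OO_E(E)$ of order $p$ (Proposition 2.2 and Section 2.2, \cite{CD12}).
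So it has the form $S_\tau$, with $\tau$ of order $p$, for some $x_1,\ldots,x_8$ and $s=-\sum x_i$.
Here we blow up in the order $x_8,\ldots,x_1,s+t$, and the points may repeat.
Repetitions affect only the strongness in Step 1, and one then uses the dg form of Theorem \ref{Bondal}:
for any full exceptional collection, the dg algebra $\RHom(\bigoplus A_i,\bigoplus A_i)$ determines $D(X)$ (\cite{BK91}).
Our functors $\rho$ are composites of restriction and inverse twists, so they lift to dg enhancements.
By (\ref{res}), this dg algebra is therefore quasi-isomorphic to
$\bigoplus_i\C\cdot\mathrm{id}_{F_i}\oplus\bigoplus_{i<j}\RHom(F_i,F_j)$, which again depends only on the $F_i$.
\end{rem}

\end{document}
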